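\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notn}[equation]{Notation}
\newtheorem{assumption}[equation]{Assumption}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\Eu}{\widehat{\mathfrak{E}}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\QDM}{\mathrm{QDM}}
\newcommand{\Mir}{\mathrm{Mir}}
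\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{A short proof of the Mann--Mignon theorem on quantum $\mathcal{D}$-modules of toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a nef complete intersection of ample divisors in a smooth projective toric variety. Mann and Mignon proved that the ambient quantum $\cD$-module of $Z$ is obtained from a GKZ system by cancelling a top Chern class operator on the left. We deduce their theorem from Givental's mirror theorem by linear algebra, without first proving that the GKZ modules are locally free or computing their ranks. The proof also gives explicit generators of the resulting ideal near the large radius limit.
\end{abstract}

\subjclass{14N35, 53D45, 14F10}
\keywords{Quantum differential modules, GKZ systems, Stanley--Reisner ideals, mirror symmetry}

\maketitle
\setcounter{tocdepth}{1}
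\tableofcontents

\section{Introduction}

One form of mirror symmetry compares two systems of differential equations. The first is the quantum $\cD$-module of a variety, which is built from its genus zero Gromov--Witten invariants. The second is of hypergeometric type. For a weak Fano toric variety it is a Gelfand--Kapranov--Zelevinsky (GKZ) system, by work of Givental \cite{Giv98} and Iritani \cite{Iri09}. See Coates--Corti--Iritani--Tseng \cite{CCIT20} for general toric stacks.

Consider now a sum $\cE$ of $k$ ample line bundles on a smooth projective toric variety $X$, and the zero locus $Z$ of a generic section. The classes restricted from $X$ span a submodule $\QDM_{\mathrm{amb}}(Z)$ of the quantum $\cD$-module of $Z$. The GKZ ideal $\G$ of $(X,\cE)$ is too small to present this submodule, and Cox and Katz asked for the missing equations \cite[pp.~94--95, 101]{CK99}. In Calabi--Yau examples, Hosono, Lian and Yau \cite{HLY96} had obtained such equations by factorizing GKZ operators, and had related them to an ideal quotient of the Stanley--Reisner ideal.

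Mann and Mignon gave the general answer. Let $\D$ be the ring of algebraic differential operators of Section \ref{sec:GKZ}, let $\hc\in\D$ be the operator attached to $c:=c_{\mathrm{top}}(\cE)$, and let $(\G:\hc)$ be the left ideal generated by the $P\in\D$ such that $\hc P\in\G$.

\begin{thm}[Mann--Mignon \cite{MM17}, see Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $c_1(X)-c_1(\cE)$ is nef and that $\dim X\geq k+3$. Near the large radius limit, the pull-back of $\QDM_{\mathrm{amb}}(Z)$ by the mirror map is isomorphic to the sheaf associated to $\D/(\G:\hc)$.
\end{thm}

Reichelt and Sevenheck \cite{RS17} rely on this theorem in their study of non-affine Landau--Ginzburg models. The only proof that we know is the one in \cite{MM17}, most of which serves to show that $\D/\G$ and $\D/(\G:\hc)$ are locally free of the expected ranks. That proof goes through two Batyrev algebras, a Gr\"obner degeneration, the Cohen--Macaulay property, a characteristic variety and Adolphson's rank formula \cite{Ado94}.

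The proof given here uses none of these. It has three steps.
\begin{enumerate}
\item Each relation between divisor classes in $H^*(X)$ is the value at $q=0$ of an operator in $\G$. A determinant then shows that the lifts of a basis of $H^*(X)$ generate $\D/\G$ near $q=0$.
\item The mirror theorem sends these generators to a frame of the twisted quantum $\cD$-module $\QDM(X,\cE)$. Hence the two modules are isomorphic.
\item If $c\gamma=0$ in $H^*(X)$, the operator which lifts this relation has the form $\hc P$, and the isomorphism sends $P$ to the constant section $\gamma$. These sections span the kernel of $\QDM(X,\cE)\to\QDM_{\mathrm{amb}}(Z)$. So $\D/(\G:\hc)$ needs no separate study.
\end{enumerate}

Several ingredients come from earlier work. Step (1) uses Batyrev's primitive relations \cite{Bat93}. It is an analytic form of the principle of Siebert and Tian \cite[Theorem 2.2]{ST97} that deformations of the classical relations suffice to present a quantum ring; see \cite{Gue10} for a $\cD$-module version. The frame in step (2), the divisibility by $\hc$ of the $q$-dependent part of a GKZ operator, and the argument for Lemma \ref{lem:cancel}(1) appear in \cite[\S 5.2 and Remark 6.2]{MM17}. We prove these again. The simplification comes from Proposition \ref{prop:generate} and Lemma \ref{lem:cancel}(2), which take the place of Sections 3 and 4 of \cite{MM17}.

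Section \ref{sec:QDM} recalls the three quantum $\cD$-modules involved. Section \ref{sec:GKZ} carries out step (1) and uses no Gromov--Witten theory. Section \ref{sec:iso} contains the full statement of the theorem and its proof. Section \ref{sec:ex} lists generators of the quotient ideal and treats two examples.

\begin{notn}
Blackboard letters $\D,\D',\G$ stand for algebraic rings and ideals of operators, and calligraphic letters $\cO,\cD,\cM,\cQ$ for analytic sheaves. For an integer $m$ we put $m^\pm:=\max(\pm m,0)$.
\end{notn}

\section{Twisted, reduced and ambient quantum $\cD$-modules}\label{sec:QDM}

Let $X$ be a smooth projective toric variety of dimension $n$, and let $\cE=\cL_1\oplus\dots\oplus\cL_k$ be a sum of line bundles. Put $L_i:=c_1(\cL_i)$ and $c:=L_1\cdots L_k$. The following is assumed throughout.

\begin{assumption}\label{ass:nef}
Each $\cL_i$ is globally generated, and $\rho:=c_1(X)-\sum_iL_i$ is nef.
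\end{assumption}

\begin{notn}
Put $H:=H^*(X,\C)$, $s:=\dim H$ and $K:=\{\gamma\in H\mid c\gamma=0\}$. Let $\NE$ be the integral Mori cone, that is, the set of $d\in H_2(X,\Z)$ which are nonnegative on nef classes. An ample class is positive on $\NE\setminus\{0\}$.

Fix a basis $T_1,\dots,T_r$ of $H^2(X,\Z)$ made of nef classes, and put
\[
q^d:=\prod_aq_a^{T_a\cdot d},\qquad q^{T/z}:=e^{\sum_aT_a\log(q_a)/z},\qquad \delta_a:=q_a\partial_{q_a},\qquad \delta_z:=z\partial_z .
\]
The large radius limit is the point $q=0$. Let $\Lambda$ be the ring of power series $\sum_{d\in\NE}\lambda_dq^d$ which converge near this point.

We give degree $j$ to $H^{2j}(X)$, degree $1$ to $z$ and degree $\rho\cdot d$ to $q^d$. A series is \emph{homogeneous} if all its terms have the same degree. We write $\mathrm{Gr}$ for the endomorphism of $H$ which multiplies $H^{2j}(X)$ by $j$.
\end{notn}

\subsection{The twisted module}

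Let $X_{0,\ell,d}$ be the space of genus zero stable maps $f:C\to X$ of degree $d$ with $\ell$ markings. It carries a vector bundle $\cE_{0,\ell,d}$ with fibre $H^0(C,f^*\cE)$. Let $\cE_{0,\ell,d}(j)$ be the kernel of the surjection $\cE_{0,\ell,d}\to\ev_j^*\cE$, and put
\[
[X_{0,\ell,d}]^{\mathrm{tw}}:=c_{\mathrm{top}}(\cE_{0,\ell,d}(\ell))\cap[X_{0,\ell,d}]^{\mathrm{vir}}.
\]
With $\psi_1$ the cotangent class at the first marking, define
\begin{align}
\gamma\bullet_q\gamma'&:=\sum_{d}q^d\,\ev_{3*}\bigl(\ev_1^*\gamma\;\ev_2^*\gamma'\cap[X_{0,3,d}]^{\mathrm{tw}}\bigr),\label{eq:product}\\
\Phi(q,z)\gamma&:=\gamma-\sum_{d\neq0}q^d\,\ev_{2*}\Bigl(\frac{\ev_1^*\gamma}{z+\psi_1}\cap[X_{0,2,d}]^{\mathrm{tw}}\Bigr),\label{eq:Phi}
\end{align}
where the fraction is expanded in powers of $z^{-1}$. Let $t_0$ be the coordinate on $H^0(X)$, and put $L^{\mathrm{tw}}(t_0,q,z):=\Phi(q,z)e^{-t_0/z}q^{-T/z}$.

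The \emph{twisted quantum $\cD$-module} $\QDM(X,\cE)$ is the trivial bundle with fibre $H$ over the $(t_0,q,z)$-space, with the connection
\begin{equation}\label{eq:nabla}
\nabla_{\partial_{t_0}}=\partial_{t_0}+\frac1z,\qquad
\nabla_{\delta_a}=\delta_a+\frac1zT_a\bullet_q,\qquad
\nabla_{\delta_z}=\delta_z-\frac1z(\rho+t_0)\bullet_q+\mu,
\end{equation}
where $\mu:=\mathrm{Gr}-\frac{n-k}2$. We use the following standard facts.

\begin{prop}[{\cite[\S 2]{Iri11}; \cite[Theorems 1.1 and 1.3, \S 2]{Iri07}}]\label{prop:standard}
The product $\bullet_q$ converges near $q=0$ and is the cup product at $q=0$. It is homogeneous, commutative and associative, with unit $\mathbf 1$. The connection $\nabla$ is flat. For $\gamma\in H$, the section $L^{\mathrm{tw}}\gamma$ is killed by $\nabla_{\partial_{t_0}}$ and by each $\nabla_{\delta_a}$.
\end{prop}

\subsection{The reduced module}

\begin{lem}\label{lem:K}
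The subspace $K$ is an ideal for $\bullet_q$ and is preserved by $L^{\mathrm{tw}}$.
\end{lem}

\begin{proof}
The class $\ev_j^*c\cdot c_{\mathrm{top}}(\cE_{0,\ell,d}(j))=c_{\mathrm{top}}(\cE_{0,\ell,d})$ does not depend on $j$. So if we multiply \eqref{eq:product} or \eqref{eq:Phi} by $c$, the projection formula lets us move $c$ from the last marking to the first. The result is zero when $c\gamma=0$.
\end{proof}

The quotient of $\QDM(X,\cE)$ by the subbundle with fibre $K$ is the \emph{reduced quantum $\cD$-module} $\overline{\QDM}(X,\cE)$. The identity used in the proof also shows that, for the pairing $\int_Xc\gamma\gamma'$ on $H/K$, its product is given by the invariants twisted by $c_{\mathrm{top}}(\cE_{0,3,d})$. This is the definition in \cite[\S 2.3]{MM17}.

\subsection{The ambient module}

Suppose in this subsection that the $\cL_i$ are ample and that $m:=n-k\geq3$. Let $\iota:Z\hookrightarrow X$ be the zero locus of a generic section of $\cE$. By the Lefschetz theorem, $\iota^*:H^j(X,\Z)\to H^j(Z,\Z)$ is bijective for $j<m$, so $X$ and $Z$ have the same parameters $(t_0,q)$. The small quantum product $\bullet^Z_q$ of $Z$ satisfies
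\begin{equation}\label{eq:restriction}
\iota^*(\gamma\bullet_q\gamma')=\iota^*\gamma\bullet_q^Z\iota^*\gamma'
\end{equation}
by \cite[Corollary 2.5]{Iri11}. The module $\QDM_{\mathrm{amb}}(Z)$ is the trivial bundle with fibre $\iota^*H$. Its connection is given by \eqref{eq:nabla}, with $\bullet_q^Z$ and $c_1(Z)=\iota^*\rho$ in place of $\bullet_q$ and $\rho$. The next statement is known \cite[\S 2.3]{MM17}, and we include a proof.

\begin{prop}\label{prop:ambient}
The map $\iota^*$ induces an isomorphism $\overline{\QDM}(X,\cE)\simeq\QDM_{\mathrm{amb}}(Z)$.
\end{prop}

\begin{proof}
By \eqref{eq:restriction} it suffices to show that $\ker\iota^*=K$. One inclusion follows from $\iota_*\iota^*\gamma=c\gamma$. Conversely let $\gamma\in K\cap H^j(X)$, so that $\int_Z\iota^*(\gamma\gamma')=0$ for all $\gamma'\in H$.

If $j>m$, then $\iota^*$ maps onto $H^{2m-j}(Z)$, and Poincar\'e duality gives $\iota^*\gamma=0$. If $j\leq m$, apply the previous case to $\omega^{m-j+1}\gamma$, where $\omega$ is an ample class on $X$. It shows that $\iota^*\gamma$ is primitive. This class has type $(j/2,j/2)$ since $X$ is toric, and $\int_Z\iota^*(\omega^{m-j}\gamma\bar\gamma)=0$. So it vanishes by the Hodge--Riemann relations.
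\end{proof}

\section{GKZ modules and Stanley--Reisner relations}\label{sec:GKZ}

\subsection{Definition of the GKZ modules}

For a ray $\theta$ of the fan of $X$, let $w_\theta$ be its primitive generator and $D_\theta\in H^2(X)$ the class of its divisor. For $d\in H_2(X,\Z)$ put $d_\theta:=D_\theta\cdot d$ and $d_i:=L_i\cdot d$.

Put $p_a:=z\delta_a$, of degree $1$, and consider the rings of differential operators
\[
\D':=\C[q_1^{\pm1},\dots,q_r^{\pm1},z]\langle p_1,\dots,p_r\rangle\ \subset\ \D:=\D'\langle z\delta_z\rangle .
\]
For $\tau=\sum_a\tau_aT_a$ put $\widehat\tau:=\sum_a\tau_ap_a$, so that
\begin{equation}\label{eq:commute}
\widehat\tau\,q^d=q^d\bigl(\widehat\tau+(\tau\cdot d)z\bigr).
\end{equation}
Put $\hc:=\widehat L_1\cdots\widehat L_k$.

\begin{defn}
For $d\in H_2(X,\Z)$ put
\[
U_d:=\prod_i\prod_{\nu=1}^{d_i^-}(\widehat L_i+\nu z),\qquad
V_d:=\prod_\theta\prod_{\nu=0}^{d_\theta^+-1}(\widehat D_\theta-\nu z),\qquad
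\square_d:=U_dV_d-q^dU_{-d}V_{-d}.
\]
The \emph{GKZ ideal} $\G$ is the left ideal of $\D$ generated by all the $\square_d$ and by the Euler operator $\Eu:=z\delta_z+\widehat\rho+\frac{n-k}2z$. The \emph{quotient ideal} $(\G:\hc)$ is the left ideal generated by $\{P\in\D\mid\hc P\in\G\}$.

Put $\mathbf W_\varepsilon:=\{q\mid 0<|q_a|<\varepsilon\text{ for all }a\}$. Let $\cO$ be the sheaf of holomorphic functions on $\mathbf W_\varepsilon\times\C$ and $\cD:=\cO\otimes_{\C[q^{\pm1},z]}\D$. The \emph{twisted} and \emph{residual GKZ modules} are
\[
\cM:=\cD/\cD\G,\qquad \cM^{\mathrm{res}}:=\cD/\cD(\G:\hc).
\]
\end{defn}

Each $\square_d$ is homogeneous, because $\rho\cdot d=\sum_\theta d_\theta-\sum_id_i$. Since $\Eu$ and $\D'$ generate $\D$ and $[\Eu,\D']\subset\D'$, we have
\begin{equation}\label{eq:euler}
\D=\D'+\D\Eu .
\end{equation}

\begin{rem}
The term $\frac{n-k}2z$ of $\Eu$ is not written in \cite{MM17}. It is needed to match the constant in $\mu$. One may equally drop both constants: the two conventions differ by conjugation by $z^{(n-k)/2}$, which fixes $\D'$.
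\end{rem}

\subsection{Lifting the Stanley--Reisner relations}

We use three facts about smooth projective toric varieties \cite[Chapter 6 and \S 12.4]{CLS11}.
\begin{enumerate}
\item[(T1)] The map $d\mapsto(d_\theta)$ identifies $H_2(X,\Z)$ with the lattice of relations $\sum_\theta d_\theta w_\theta=0$.
\item[(T2)] Given a maximal cone $\sigma$, every nef class is a nonnegative combination of the $D_\theta$ with $\theta\not\subset\sigma$. Hence $d\in\NE$ whenever the rays with $d_\theta<0$ lie in a common cone.
\item[(T3)] The map $\C[p]\to H$, $f\mapsto f(T)$, is surjective. Its kernel $J$ is generated by the products $\prod_{\theta\in C}\widehat D_\theta$, where $C$ is a \emph{primitive collection}, that is, a minimal set of rays not lying in a common cone.
\end{enumerate}
Put
\[
\mathfrak m:=\bigoplus_{d\in\NE\setminus\{0\}}q^d\,\C[z,p]\ \subset\D'.
\]

\begin{lem}\label{lem:lift}
For each homogeneous $f\in J$ there is a homogeneous $R\in\mathfrak m$ of the same degree such that $f-R\in\G$. If the $\cL_i$ are ample, one can take $R\in\hc\,\mathfrak m$.
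\end{lem}

\begin{proof}
Left multiplication by $\C[p]$ preserves $\G$ and $\mathfrak m$. It also preserves $\hc\,\mathfrak m$, because it commutes with $\hc$. By (T3) we may therefore suppose that $f=\prod_{\theta\in C}\widehat D_\theta$ for a primitive collection $C$.

The fan is smooth and complete, so $\sum_{\theta\in C}w_\theta=\sum_\theta m_\theta w_\theta$ for some integers $m_\theta\geq0$ supported on a cone. By (T1) there is a class $d=d^C$ with $d_\theta=1-m_\theta$ for $\theta\in C$ and $d_\theta=-m_\theta$ otherwise. It is nonzero since $C$ lies in no cone, and it belongs to $\NE$ by (T2).

Thus $U_d=1$, and $V_d$ is the product of the $\widehat D_\theta$ over a subset of $C$. Write $f=\kappa V_d$ with $\kappa\in\C[p]$. Then
\[
\kappa\,\square_d=f-R,\qquad R:=\kappa\,q^dU_{-d}V_{-d}\in\mathfrak m .
\]
If the $\cL_i$ are ample, all the $d_i$ are positive, so $\prod_i(\widehat L_i+d_iz)$ divides $U_{-d}$. By \eqref{eq:commute} we have $q^d\prod_i(\widehat L_i+d_iz)=\hc\,q^d$, whence $R\in\hc\,\mathfrak m$.
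\end{proof}

\subsection{Generators of the twisted GKZ module}

The nefness of $\rho$ gives a form of Nakayama's lemma which is uniform in $z$.

\begin{lem}\label{lem:det}
Let $S$ be a finite-dimensional graded vector space with a homogeneous basis $(x_j)$. For each $j$, let $\tilde x_j\in\Lambda[z]\otimes S$ be homogeneous and equal to $x_j$ at $q=0$. For small $\varepsilon$, the $\tilde x_j$ form a basis of $\cO\otimes S$ over the whole of $\mathbf W_\varepsilon\times\C$.
\end{lem}

\begin{proof}
The determinant of $(\tilde x_j)$ in the basis $(x_j)$ lies in $\Lambda[z]$ and is homogeneous of degree $0$. Since $\deg z=1$ and $\deg q^d\geq0$ for $d\in\NE$, it does not involve $z$. It equals $1$ at $q=0$.
\end{proof}

Fix homogeneous polynomials $h_1,\dots,h_s\in\C[p]$ such that the $h_j(T)$ form a basis of $H$. Their degrees are at most $n$.

\begin{prop}\label{prop:generate}
For small $\varepsilon$, the classes $[h_1],\dots,[h_s]$ generate $\cM$ over $\cO$.
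\end{prop}

\begin{proof}
Let $S\subset\C[p]$ be the space of polynomials of degree at most $n+1$. Complete $(h_j)$ to a basis of $S$ by homogeneous elements $f_l\in J$, and take $f_l-R_l\in\G$ as in Lemma \ref{lem:lift}. The coefficients of $R_l$ have nonnegative degree, so $R_l\in\Lambda[z]\otimes S$. By Lemma \ref{lem:det}, the $h_j$ and the $f_l-R_l$ form a basis of $\cO\otimes S\subset\cD$. Hence the image of $\cO\otimes S$ in $\cM$ is $\cM':=\sum_j\cO[h_j]$.

For a local function $u$, the operator $p_auh_j=z\delta_a(u)h_j+u\,p_ah_j$ lies in $\cO\otimes S$. So $\cM'$ is stable under each $p_a$. As it contains $[1]$, it contains the image of $\D'$. By \eqref{eq:euler}, $\cM'=\cM$.
\end{proof}

\section{Comparison of the GKZ modules with the quantum $\cD$-modules}\label{sec:iso}

\subsection{Givental's mirror theorem}

Define elements of $H[z^{\pm1}]$ by
\[
u_i(m):=\prod_{\nu=1}^m(L_i+\nu z)\quad(m\geq0),\qquad
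v_\theta(m):=\frac{\prod_{\nu\leq0}(D_\theta+\nu z)}{\prod_{\nu\leq m}(D_\theta+\nu z)}\quad(m\in\Z),
\]
where common factors are cancelled. Put $A_d:=\prod_iu_i(d_i)\prod_\theta v_\theta(d_\theta)$ for $d\in\NE$, and $A_d:=0$ otherwise. The $I$-function is
\[
I(q,z):=q^{T/z}\sum_dq^dA_d .
\]
Each $q^dA_d$ has degree $0$. Therefore
\[
\sum_dq^dA_d=F(q)\Bigl(\mathbf 1+\frac{g(q)}z+O(z^{-2})\Bigr),\qquad g=g_0\mathbf 1+\sum_ag_aT_a,
\]
where the scalar series $F,g_1,\dots,g_r$ have degree $0$, the series $g_0$ has degree $1$, $F(0)=1$ and $g(0)=0$.

These series lie in $\Lambda$. Indeed, up to a factor exponential in $d$, the coefficients of $A_d$ are bounded by $\prod_id_i!\prod_\theta d_\theta^-!/\prod_\theta d_\theta^+!$, and this is at most a multinomial coefficient because $\rho\cdot d\geq0$. The \emph{mirror map} is
\[
\Mir(q):=(g_0,\,q_1e^{g_1},\dots,q_re^{g_r}).
\]
Put $\mathbf L:=L^{\mathrm{tw}}(\Mir(q),z)$. We only use $I$ and $\mathbf L$ as formal series in $q$, with coefficients polynomial in $z^{\pm1}$ and the $\log q_a$. By \eqref{eq:Phi}, $\mathbf L$ is invertible and
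\begin{equation}\label{eq:asymptotic}
\mathbf L\,q^{T/z}=\mathrm{id}+O(z^{-1}).
\end{equation}

\begin{thm}[{Givental \cite[Theorem 0.2]{Giv98}, Coates--Givental \cite{CG07}}]\label{thm:mirror}
Under Assumption \ref{ass:nef}, the twisted $J$-function $J^{\mathrm{tw}}:=(L^{\mathrm{tw}})^{-1}\mathbf 1$ satisfies $J^{\mathrm{tw}}(\Mir(q),z)=I(q,z)/F(q)$. In other words,
\[
\Omega:=\mathbf L I=F(q)\mathbf 1 .
\]
\end{thm}

This is the non-equivariant limit of the cited statements. The limit exists with values in $H$ by \cite[Proposition 2.4]{Iri11}.

\subsection{The isomorphism theorem}

For small $\varepsilon$, put $\cQ:=(\Mir\times\mathrm{id})^*\QDM(X,\cE)$. This is the sheaf $\cO\otimes H$, on which $\cD$ acts by
\begin{equation}\label{eq:action}
p_a\mapsto z\delta_a+(T_a+\delta_ag)\bullet,\qquad
z\delta_z\mapsto z\delta_z-(\rho+g_0)\bullet+z\mu,
\end{equation}
where $\bullet$ is the product at $\Mir(q)$. The action of $p_a$ preserves $\Lambda[z]\otimes H$, raises degrees by $1$, and reduces to the cup product with $T_a$ at $q=0$. By Proposition \ref{prop:standard},
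\begin{equation}\label{eq:intertwine}
P\,\Omega=\mathbf L\,(PI)\qquad\text{for all }P\in\D',
\end{equation}
where $P$ acts on $\Omega$ through \eqref{eq:action} and on $I$ by ordinary differentiation.

\begin{thm}[{\cite[Theorem 5.9]{MM17}}]\label{thm:main}
Let $X$ be a smooth projective toric variety and $\cE=\bigoplus_{i=1}^k\cL_i$ a sum of globally generated line bundles such that $c_1(X)-c_1(\cE)$ is nef. For some $\varepsilon>0$ the following hold over $\mathbf W_\varepsilon\times\C$.
\begin{enumerate}
\item The rule $1\mapsto L^{\mathrm{tw}}(\Mir(q),z)I(q,z)$ defines an isomorphism of $\cD$-modules
\[
\varphi:\cM\xrightarrow{\ \sim\ }(\Mir\times\mathrm{id})^*\QDM(X,\cE).
\]
\item If the $\cL_i$ are ample, $\varphi$ induces an isomorphism of $\cD$-modules
\[
\cM^{\mathrm{res}}\xrightarrow{\ \sim\ }(\Mir\times\mathrm{id})^*\overline{\QDM}(X,\cE).
\]
If moreover $\dim X\geq k+3$, the target is isomorphic to $(\Mir\times\mathrm{id})^*\QDM_{\mathrm{amb}}(Z)$.
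\end{enumerate}
\end{thm}

We need two lemmas. The first is the usual verification of the GKZ equations.

\begin{lem}\label{lem:kill}
The ideal $\G$ annihilates $\Omega$.
\end{lem}

\begin{proof}
Write $\rho=\sum_a\rho_aT_a$ and $\delta_\rho:=\sum_a\rho_a\delta_a$. Homogeneity gives $\delta_\rho F=0$ and $\delta_\rho g=g_0\mathbf 1$. So by \eqref{eq:action}, $\Eu$ acts on $\cQ$ as $z(\delta_z+\delta_\rho+\mathrm{Gr})$, which kills $F\mathbf 1$.

By \eqref{eq:intertwine} it remains to show that $\square_dI=0$ for all $d$. For $f\in\C[z,p]$ and $b\in H_2(X,\Z)$, let $f\langle b\rangle$ be the value of $f$ at $p_a=T_a+(T_a\cdot b)z$. With $b':=b-d$, the coefficient of $q^{T/z}q^b$ in $\square_dI$ is
\begin{equation}\label{eq:coefficient}
(U_dV_d)\langle b\rangle\,A_b-(U_{-d}V_{-d})\langle b'\rangle\,A_{b'} .
\end{equation}
From $(D_\theta+mz)v_\theta(m)=v_\theta(m-1)$ we get
\begin{equation}\label{eq:min}
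V_d\langle b\rangle\prod_\theta v_\theta(b_\theta)=\prod_\theta v_\theta\bigl(\min(b_\theta,b'_\theta)\bigr)=V_{-d}\langle b'\rangle\prod_\theta v_\theta(b'_\theta).
\end{equation}
Note that $D_\theta$ divides $v_\theta(m)$ for $m<0$. So if $b$ or $b'$ lies outside $\NE$, then \eqref{eq:min} is zero by (T2) and (T3), and both terms of \eqref{eq:coefficient} vanish. If both lie in $\NE$, we also have
\[
U_d\langle b\rangle\prod_iu_i(b_i)=\prod_iu_i\bigl(\max(b_i,b'_i)\bigr)=U_{-d}\langle b'\rangle\prod_iu_i(b'_i),
\]
and multiplying by \eqref{eq:min} shows that the two terms cancel.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $P\in\D$ satisfy $\hc P\in\G$.
\begin{enumerate}
\item The section $P\,\Omega$ takes its values in $K$.
\item If the $\cL_i$ are ample and $P\in f+\mathfrak m$ with $f\in\C[p]$, then $P\,\Omega$ is the constant section $f(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
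By \eqref{eq:euler} and Lemma \ref{lem:kill} we may suppose that $P\in\D'$. Write $PI=q^{T/z}\sum_dq^dB_d$ with $B_d\in H[z^{\pm1}]$. Lemma \ref{lem:kill} and \eqref{eq:intertwine} give $\hc PI=0$, that is,
\begin{equation}\label{eq:Bd}
\prod_i(L_i+d_iz)\,B_d=0\qquad\text{for all }d.
\end{equation}
The factor $L_i+d_iz$ is a unit of $H[z^{\pm1}]$ if $d_i\neq0$, and equals $L_i$ otherwise. Hence $cB_d=0$ for all $d$. Now (1) follows from \eqref{eq:intertwine} and Lemma \ref{lem:K}.

In case (2), only classes $d\in\NE$ occur, and $B_0=f(T)$. For $d\in\NE\setminus\{0\}$ all the $d_i$ are positive, so \eqref{eq:Bd} forces $B_d=0$. By \eqref{eq:intertwine} and \eqref{eq:asymptotic},
\[
P\,\Omega=\mathbf L\,q^{T/z}f(T)=f(T)+O(z^{-1}).
\]
The left side is a polynomial in $z$ by \eqref{eq:action}, so it equals $f(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Lemma \ref{lem:kill}, $\varphi([P]):=P\,\Omega$ is a well defined morphism. Consider
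\[
\cO^s\xrightarrow{\ ([h_1],\dots,[h_s])\ }\cM\xrightarrow{\ \varphi\ }\cQ=\cO\otimes H .
\]
For small $\varepsilon$ the first arrow is surjective, by Proposition \ref{prop:generate}. Each $h_j\Omega\in\Lambda[z]\otimes H$ is homogeneous and equals $h_j(T)$ at $q=0$. So for small $\varepsilon$ the composite is bijective, by Lemma \ref{lem:det}. Hence both arrows are bijective.

(2) Let $\mathcal N\subset\cQ$ be the $\cD$-submodule generated by the sections $P\,\Omega$ with $P\in\D$ and $\hc P\in\G$. By (1), $\varphi$ induces an isomorphism $\cM^{\mathrm{res}}\simeq\cQ/\mathcal N$. We must show that $\mathcal N=\cO\otimes K$.

The subsheaf $\cO\otimes K$ is a $\cD$-submodule by Lemma \ref{lem:K}, so it contains $\mathcal N$ by Lemma \ref{lem:cancel}(1). Conversely, $K$ is spanned by classes $f(T)$ with $f\in\C[p]$ homogeneous and $\hc f\in J$. For such an $f$, Lemma \ref{lem:lift} gives $R'\in\mathfrak m$ with $\hc f-\hc R'\in\G$. The operator
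\begin{equation}\label{eq:Pf}
P_f:=f-R'
\end{equation}
then satisfies $\hc P_f\in\G$, and $f(T)=P_f\,\Omega\in\mathcal N$ by Lemma \ref{lem:cancel}(2). So $\mathcal N=\cO\otimes K$.

The last assertion is Proposition \ref{prop:ambient}.
\end{proof}

\section{Examples: generators of the quotient ideal}\label{sec:ex}

The proof gives a finite list of equations. In \cite[\S 6]{MM17} generators are sought in the algebraic ring $\D$. The statement below concerns only the sheaf of ideals over $\mathbf W_\varepsilon\times\C$, which is enough to present the quantum $\cD$-module.

\begin{cor}
Suppose that the $\cL_i$ are ample. Let $f_1,\dots,f_l\in\C[p]$ be homogeneous polynomials whose classes generate the ideal $K$ of $H$. For small $\varepsilon$, the left ideal $\cD(\G:\hc)$ is generated by $\Eu$, the operators $\square_{d^C}$ attached to primitive collections $C$, and the operators $P_{f_1},\dots,P_{f_l}$ of \eqref{eq:Pf}.
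\end{cor}

\begin{proof}
The proof of Theorem \ref{thm:main}(1) applies unchanged to the ideal generated by $\Eu$ and the $\square_{d^C}$, since Proposition \ref{prop:generate} uses no other relations. So these operators generate $\cD\G$. For $h\in\C[p]$, Lemma \ref{lem:cancel}(2) gives $hP_{f_j}\Omega=h(T)f_j(T)$. These sections span $\cO\otimes K$.
\end{proof}

\subsection{Hypersurfaces in $\mathbb P^n$}

Take $\cE=\cO_{\mathbb P^n}(a)$ with $1\leq a\leq n+1$. Here $J=(p^{n+1})$, $\hc=ap$, and $K$ is spanned by $T^n$. We have
\[
\square_1=p^{n+1}-q\prod_{\nu=1}^a(ap+\nu z)=\frac1a\,\hc\,P,\qquad P:=p^n-aq\prod_{\nu=1}^{a-1}(ap+\nu z).
\]
So $\cD(\G:\hc)$ is generated by $\Eu$ and $P$.

\subsection{Hypersurfaces in the blow-up of $\mathbb P^n$ at a point}

Let $T_2$ be the pull-back of the hyperplane class and $T_2-T_1$ the exceptional class. Then $J=\bigl(p_1^n,\;p_2(p_2-p_1)\bigr)$. Take $c=\alpha T_1+\beta T_2$ with $1\leq\alpha\leq n-1$ and $1\leq\beta\leq2$. The two primitive collections give
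\begin{align*}
\square_{(1,0)}&=p_1^n-\hc R_1,& R_1&:=q_1(p_2-p_1)\prod_{\nu=1}^{\alpha-1}(\hc+\nu z),\\
\square_{(0,1)}&=p_2(p_2-p_1)-\hc R_2,& R_2&:=q_2\prod_{\nu=1}^{\beta-1}(\hc+\nu z).
\end{align*}
The polynomial $f:=p_1^{n-2}\bigl(\beta p_2-(\alpha+\beta)p_1\bigr)$ satisfies
\[
\hc f=\beta^2p_1^{n-2}\,p_2(p_2-p_1)-\alpha(\alpha+\beta)\,p_1^n .
\]
So $f(T)$ is a nonzero element of $K$ of degree $n-1$. By Poincar\'e duality the ideal it generates contains the point class. Since $\dim K=\dim H/cH=2$, this ideal is $K$. Hence $\cD(\G:\hc)$ is generated by $\Eu$, $\square_{(1,0)}$, $\square_{(0,1)}$ and
\[
P_f=f-\beta^2p_1^{n-2}R_2+\alpha(\alpha+\beta)R_1,
\]
which is the operator found in \cite[\S 6.2]{MM17}.

\begin{thebibliography}{CCIT20}

\bibitem[Ado94]{Ado94} A.~Adolphson, \emph{Hypergeometric functions and rings generated by monomials}, Duke Math. J. \textbf{73} (1994), 269--290.

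\bibitem[Bat93]{Bat93} V.~Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque \textbf{218} (1993), 9--34.

\bibitem[CCIT20]{CCIT20} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. \textbf{114} (2020), 41--115.

\bibitem[CG07]{CG07} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. (2) \textbf{165} (2007), 15--53.

\bibitem[CK99]{CK99} D.~Cox and S.~Katz, \emph{Mirror symmetry and algebraic geometry}, Math. Surveys Monogr. 68, Amer. Math. Soc., 1999.

\bibitem[CLS11]{CLS11} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[Giv98]{Giv98} A.~Givental, \emph{A mirror theorem for toric complete intersections}, in: Topological field theory, primitive forms and related topics, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

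\bibitem[Gue10]{Gue10} M.~Guest, \emph{Differential equations aspects of quantum cohomology}, in: Geometric and topological methods for quantum field theory, Cambridge Univ. Press, 2010, 54--85.

\bibitem[HLY96]{HLY96} S.~Hosono, B.~Lian and S.-T.~Yau, \emph{GKZ-generalized hypergeometric systems in mirror symmetry of Calabi--Yau hypersurfaces}, Comm. Math. Phys. \textbf{182} (1996), 535--577.

\bibitem[Iri07]{Iri07} H.~Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math. \textbf{610} (2007), 29--69.

\bibitem[Iri09]{Iri09} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. \textbf{222} (2009), 1016--1079.

\bibitem[Iri11]{Iri11} H.~Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier \textbf{61} (2011), 2909--2958; arXiv:1101.4512.

\bibitem[MM17]{MM17} E.~Mann and T.~Mignon, \emph{Quantum $\mathcal D$-modules for toric nef complete intersections}, Internat. J. Math. \textbf{28} (2017); arXiv:1112.1552.

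\bibitem[RS17]{RS17} T.~Reichelt and C.~Sevenheck, \emph{Non-affine Landau--Ginzburg models and intersection cohomology}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017); arXiv:1210.6527.

\bibitem[ST97]{ST97} B.~Siebert and G.~Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. \textbf{1} (1997), 679--695.

\end{thebibliography}

\end{document}
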